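# Bootstrap percolation in grids and Hamming graphs: cells of every dimension and bent copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Bollobás, Morris and Riordan found the smallest number of vertices of $[n]^d$ that percolate when infection spreads through axis-parallel $r$-dimensional boxes of side $t$. We extend their exact formula from vertices to cells of every dimension. We also remove the restriction to axis-parallel copies. For the process using all copies of $P_t^r$ in the grid $P_n^d$, we find the vertex and edge extremal numbers up to an additive $O((dn)^{r-2})$, and exactly when $t=3$ or $d=r+1$.

## 1. Introduction

In the bootstrap process on a hypergraph $\mathcal H$, a vertex becomes infected when it is the only uninfected vertex of some edge. Let $m(\mathcal H)$ be the least size of a set that *percolates*, that is, eventually infects every vertex.

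For graphs $G$ and $H$, write $m(G,H)$ for this number when the hyperedges are the vertex sets of all copies of $H$ in $G$. Write $\operatorname{wsat}(G,H)$ when they are the edge sets. Graph powers are Cartesian, $P_t$ is the path on $t$ vertices, and $Q_r=P_2^r$. We use the conventions $0^0=1$, $x_+=\max(x,0)$, and $\binom ab=0$ unless $0\le b\le a$.

A *box* is a set $Y_1\times\dots\times Y_d\subseteq[n]^d$, and its *shape* is $(|Y_1|,\dots,|Y_d|)$. It is a *$(t,r)$-box* if $r$ factors have size $t$ and the others are singletons. Shapes are compared coordinatewise.

### Previous results

Extending a theorem of Alon [1], Balogh, Bollobás, Morris and Riordan [2] proved that the hypergraph of $(t,r)$-boxes has
$$m=\sum_{j=0}^{r-1}\binom dj(t-1)^{d-j}(n-t+1)^j. \tag{1}$$
The same value holds if all factors must be intervals. Thus (1) covers the induced copies of $K_t^r$ in $K_n^d$ and the axis-parallel copies of $P_t^r$ in $P_n^d$. As [2] points out, the grid also contains *bent* copies, which (1) does not cover.

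The strongest extension of (1) that I know is due to Terekhov [9], who also generalizes results of Moshkovitz and Shapira [7] and of Bulavka, Tancer and Tyomkyn [3]. There, boxes with shapes in a family $\mathcal S$ are infected through boxes with shapes in a family $\mathcal T$. Assuming that **$\mathbf s\le\mathbf t$ for all $\mathbf s\in\mathcal S$ and $\mathbf t\in\mathcal T$**, he proves a lower bound. He shows that it is exact if $\mathcal S$ has a greatest element or $\mathcal T$ has a least element.

For edges of the grid, Morrison, Noel and Scott [6] solved the problem for axis-parallel copies of $P_t^r$. Put
$$b_j=\binom dj(n-1)^j,\qquad B=\sum_{j<r}b_j,\qquad W=(r-1)n^d-\sum_{j<r}(r-1-j)b_j .$$
There are no bent copies when $t=2$ or $d=r$. In particular, [2] and [6] give $m(P_n^d,Q_r)=B$ and $\operatorname{wsat}(P_n^d,Q_r)=W$.

### New results

Let $\mathcal K_{s,k}$ be the hypergraph whose vertices are the $(s,k)$-boxes in $[n]^d$. Each $(t,r)$-box gives one edge, consisting of all $(s,k)$-boxes inside it. Define $\mathcal P_{s,k}$ in the same way, using only products of intervals.

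**Theorem 1.** *Let $n\ge t\ge s\ge2$ and $d\ge r\ge k\ge0$, with $r\ge1$. Put*
$$g(x)=\sum_{h=0}^{k}\ \sum_{j=r-h}^{d-h}\binom dh\binom{d-h}{j}\binom{j-r+k}{k-h}\,x^h\,(n-t+1)^j\,(t-1)^{d-h-j}.$$
*Then*
$$m(\mathcal K_{s,k})=\binom dk\binom ns^k n^{d-k}-g\!\left(\binom{n-t+s}{s}-(n-t+1)\right),$$
$$m(\mathcal P_{s,k})=\binom dk(n-s+1)^k n^{d-k}-g(0).$$

The case $k=0$ is (1). The case $\mathcal P_{2,1}$ is the theorem of [6], and the case $d=r=k=1$ of the first formula is the Frankl–Kalai theorem [4, 5]. Whenever $k\ge1$ and $r<d$, the hypothesis of [9] fails. One new case is the weak saturation number for induced copies of $K_t^r$ in $K_n^d$, which equals
$$d\binom n2n^{d-1}-g\!\left(\binom{n-t+1}2\right).$$

We deduce Theorem 1 from a reduction theorem for general families of shapes (Theorem 6). That theorem also recovers Terekhov's extension of (1).

The second result allows bent copies.

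**Theorem 2.** *Let $t\ge3$, $n\ge2t-4$ and $d\ge r\ge1$. Write $m=m(P_n^d,P_t^r)$ and $w=\operatorname{wsat}(P_n^d,P_t^r)$.*

*(a) If $r\ge2$, then*
$$m=(t-1)B+O\big((dn)^{r-2}\big),\qquad w=W+(t-2)B+O\big((dn)^{r-2}\big).$$
*The implied constants depend only on $r$ and $t$. Both error terms are nonnegative if $d\ge2r-1$.*

*(b) If $t=3$ and $d\ge2r-1$, then*
$$m=2B,\qquad w=(r-1)n^d+B.$$
*For $t=3$ and every $d\ge r$, we have $m=B+\sum_{h=r}^{2r-1}u_h$ and $w=W+\sum_{h=r}^{2r-1}(h-r+1)u_h$, where*
$$u_h=\sum_{j<r}\binom dj(n-2)^j\min\left\{\binom{d-j}{h-j},\binom{d-j}{2r-1-h-j}\right\}.$$

*(c) If $d=r+1$, then*
$$m=(t-1)\binom d{r-1}(n-t+1)^{r-1}+\sum_{j\le r-2}\binom dj(n-t+1)^j(t-1)^{d-j},$$
$$w=W+m-B+\sum_{j\le r-2}\binom dj(n-t+1)^j(t-2)^{d-j}.$$

*The statements about $m$ also hold if only induced copies are allowed.*

So bending reduces the coefficient of $\binom d{r-1}n^{r-1}$ in (1) from $(t-1)^{d-r+1}$ to exactly $t-1$. For $t\ge4$, $r\ge2$ and $d\ge r+2$, we do not determine the error terms in (a).

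Finally, we remove the word "induced" from the Hamming graph half of (1). This is a short consequence of Terekhov's formula and a description of the copies.

**Proposition 3.** *For $n,t\ge2$ and $d,r\ge1$,*
$$m(K_n^d,K_t^r)=\Big|\Big\{v\in[n]^d:\sum_i\lfloor\log_t v_i\rfloor<r\Big\}\Big|.$$

Our use of exterior algebra follows [5, 8, 3, 9], and the idea of infecting a copy at its top vertex comes from [2, 6]. All proofs below are self-contained.

## 2. Preliminaries

For a matrix $M$, let $\operatorname{tri}M$ be the largest order of a square submatrix that, after reordering rows and columns, is lower triangular with nonzero diagonal. The next lemma is the standard linear algebra bound [5, 2].

**Lemma 4.** *If the columns of $M$ are indexed by $V(\mathcal H)$ and the supports of its rows are the edges of $\mathcal H$, then*
$$|V(\mathcal H)|-m(\mathcal H)=\operatorname{tri}M\le\operatorname{rk}M.$$

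*Proof.* List the vertices outside a percolating set in order of infection, together with the edges that infect them. This gives a triangular submatrix. Conversely, the complement of the column set of a triangular submatrix percolates. ∎

**Lemma 5.** *(i) The copies of $P_t^r$ in $P_n^d$ are exactly the products $\gamma_1\square\cdots\square\gamma_r$, where $D_1,\dots,D_r$ is a partition of $[d]$ and $\gamma_j$ is a $t$-vertex path in $P_n^{D_j}$.*

*(ii) The vertex sets of copies of $K_t^r$ in $K_n^d$ are exactly the boxes of shape $(t^{a_1},\dots,t^{a_d})$ with nonnegative integers $a_i$ summing to $r$.*

*Proof.* All the listed objects clearly give copies. For the converse, let $\phi$ be an embedding.

(i) Every 4-cycle in the grid is a unit square. Hence the step $\phi(x+e_j)-\phi(x)$ depends only on $j$ and $x_j$, and steps belonging to different $j$ have different directions. Let $D_j$ be the set of directions used by factor $j$, and add the unused directions to $D_1$.

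(ii) Every clique of $K_n^d$ lies in a line. Every 4-cycle lies in a line or is a rectangle, so its opposite edges have the same direction. Therefore all edges of factor $j$ are mapped to a single direction $\sigma(j)$. The $i$th coordinate of $\phi(x)$ then depends only on $(x_j)_{\sigma(j)=i}$, and it does so injectively. Take $a_i=|\sigma^{-1}(i)|$. ∎

## 3. Cells of every dimension

### 3.1 A reduction theorem

Fix $n_1,\dots,n_d$, nonempty sets of sizes $\Sigma_i,T_i\subseteq\{0,\dots,n_i\}$, and families of shapes $\mathcal S\subseteq\prod_i\Sigma_i$ and $\mathcal T\subseteq\prod_iT_i$.

In the *subset model*, a *column* in coordinate $i$ is a subset of $[n_i]$ with size in $\Sigma_i$, and a *row* is a subset with size in $T_i$. Rows and columns are regarded as distinct objects, even if they are equal as sets. In this model we assume, for every $i$:
$$\text{there are no } s,s'\in\Sigma_i \text{ and } t,t'\in T_i \text{ with } s<s'\le t<t'. \tag{H}$$
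In the *interval model*, all sizes are positive, rows and columns must be intervals, and (H) is not assumed.

Let $\mathcal H$ have as vertices the tuples $(X_1,\dots,X_d)$ of columns with shape in $\mathcal S$. Each tuple $(Y_1,\dots,Y_d)$ of rows with shape in $\mathcal T$ gives the edge consisting of all vertices with $X_i\subseteq Y_i$ for every $i$.

In each coordinate, we divide the rows and columns into *classes*.

- In the subset model, a column $X$ and a row $Y\supseteq X$ are *linked* if $Y\setminus X=\{1,\dots,|Y|-|X|\}$. The classes are the components of the graph of links.
- In the interval model, $X$ and $Y\supseteq X$ are *linked* if $\max X=\max Y$. A class consists of all rows and columns with a given maximum.

Let $C$ be any real $\mathcal T\times\mathcal S$ matrix such that $C_{\mathbf t\mathbf s}\ne0$ exactly when $\mathbf s\le\mathbf t$. For a tuple of classes $\mathbf c=(c_1,\dots,c_d)$, define a submatrix $C_{\mathbf c}$ as follows. Keep $\mathbf t$ if every $c_i$ has a row of size $t_i$, and keep $\mathbf s$ if every $c_i$ has a column of size $s_i$.

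**Theorem 6.** *In both models,*
$$\sum_{\mathbf c}\operatorname{tri}C_{\mathbf c}\ \le\ |V(\mathcal H)|-m(\mathcal H)\ \le\ \sum_{\mathbf c}\operatorname{rk}C_{\mathbf c}.$$

*Proof.* We first prove three facts about a single coordinate, omitting the index $i$.

- **(A)** A class has at most one row and at most one column of each size. A column $X$ and a row $Y$ in the same class with $|X|\le|Y|$ are linked.
- **(B)** The classes can be linearly ordered so that, whenever a column $X$ is contained in a row $Y$, the class of $X$ is not later than that of $Y$.
- **(C)** For $s\le t$ there are matrices $A_{ts}$ whose $(Y,X)$ entry, for $|Y|=t$ and $|X|=s$, is nonzero exactly when $X\subseteq Y$. One change of basis for each size turns all the $A_{ts}$ simultaneously into the $0/1$ matrices of the link relation.

*Interval model.* Facts (A) and (B) are immediate, with the classes ordered by their maximum.

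For (C), identify an interval with its left endpoint $x$. Let $A_{ts}=\Delta^{t-s}$, where $\Delta f(x)=f(x+1)-f(x)$. Its entries are the required nonzero signed binomial coefficients. Assign to the $s$-interval with maximum $v$ the function $x\mapsto\binom{x}{v-s}$. For $s\le v\le n$, these form a basis of the functions on $[n-s+1]$. The map $\Delta^{t-s}$ sends $\binom{x}{v-s}$ to $\binom{x}{v-t}$, which is zero if $v<t$. This proves (C).

*Subset model.* Put $\sigma=\min\Sigma$ and $\tau=\max T$. Join $s\in\Sigma$ to $t\in T$ when $s\le t$. By (H), every edge of this bipartite graph has $s=\sigma$ or $t=\tau$, so the graph is a forest. A row or column is linked to at most one set of each size. A path of links therefore projects to a non-backtracking walk in the forest, which is a path. This proves (A).

For (B), put the unlinked columns first and the unlinked rows last. In every other class, all members have the same set $Z$ of $\sigma$ largest elements. Group these classes by $Z$, and order the groups by the sum of the elements of $Z$. Within a group, put the class containing the column $Z$ first. Each other class of the group has a row of size $\tau$, and we order these classes by the sum of that row. Break ties arbitrarily.

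Now let $X\subseteq Y$, with neither unlinked. If their sets $Z$ differ, then that of $Y$ has the larger sum, as required. So suppose they have the same $Z$. We may assume that $X$ is not in the class of the column $Z$. Then $|X|>\sigma$, so $|Y|=\tau$, and $X$ is linked to a row $Y'$ of size $\tau$.

The row $Y'$ is the unique $\tau$-superset of $X$ with least sum. If $Y=Y'$ we are done. Otherwise $Y$ has a larger sum than $Y'\supseteq Z$, so $Y$ is not linked to $Z$. By (A), it is not in the class of $Z$. Hence its class comes after that of $Y'$. This proves (B).

For (C), take a basis $f_1,\dots,f_n$ of $\mathbb R^n$ whose matrix has no zero minor. Let $A_{ts}$ be the matrix, in the standard bases, of
$$\textstyle\bigwedge^s\mathbb R^n\to\bigwedge^t\mathbb R^n,\qquad \omega\mapsto f_1\wedge\dots\wedge f_{t-s}\wedge\omega .$$
Its $(Y,X)$ entry is, up to sign, a minor on the columns $Y\setminus X$ if $X\subseteq Y$, and is zero otherwise. In the bases $f_X=\bigwedge_{x\in X}f_x$, this map has the link matrix.

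*The product.* Let $M$ be the block matrix whose $(\mathbf t,\mathbf s)$ block is $C_{\mathbf t\mathbf s}\bigotimes_iA^{(i)}_{t_is_i}$ if $\mathbf s\le\mathbf t$, and zero otherwise. Its row supports are the edges of $\mathcal H$.

By (C) and (A), changes of basis turn $M$ into $\bigoplus_{\mathbf c}C_{\mathbf c}$. Hence $\operatorname{rk}M=\sum_{\mathbf c}\operatorname{rk}C_{\mathbf c}$.

By (B), ordering the tuples $\mathbf c$ lexicographically makes $M$ itself block lower triangular. By (A), its diagonal blocks have the zero patterns of the matrices $C_{\mathbf c}$. Hence $\operatorname{tri}M\ge\sum_{\mathbf c}\operatorname{tri}C_{\mathbf c}$. Lemma 4 completes the proof. ∎

If $|\mathcal S|=1$ or $|\mathcal T|=1$, the size sets can be chosen to satisfy (H), and the two bounds coincide. These are the settings of Theorems 1.2 and 1.3 of [9].

In particular, take $\mathcal S=\{(1,\dots,1)\}$ and any family $\mathcal T$ of positive shapes. The class of the column $\{v\}$ has a row of size $t\in T_i$ exactly when $t\le v$. We recover Terekhov's formula
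$$m(\mathcal H)=|\{v: \text{no }\mathbf t\in\mathcal T\text{ satisfies }\mathbf t\le v\}|.$$
Together with Lemma 5(ii), this proves Proposition 3.

### 3.2 Proof of Theorem 1

We need a single matrix $C$ for which all the submatrices $C_{\mathbf c}$ have $\operatorname{tri}=\operatorname{rk}$.

Choose $f_1,\dots,f_{r-k}\in\mathbb R^d$ with all maximal minors nonzero, and put $\Phi=f_1\wedge\dots\wedge f_{r-k}$. Let $C$ be the matrix of $\omega\mapsto\Phi\wedge\omega$ from $\bigwedge^k\mathbb R^d$ to $\bigwedge^r\mathbb R^d$. Its rows are indexed by $r$-sets $R$, its columns by $k$-sets $K$, and $C_{RK}\ne0$ exactly when $K\subseteq R$.

**Lemma 7.** *Let $I,J\subseteq[d]$ be disjoint, with $|I|=h\le k$ and $|J|=j\ge r-h$. Restrict $C$ to the rows and columns that contain $I$ and lie in $I\cup J$. This submatrix has*
$$\operatorname{tri}=\operatorname{rk}=\binom{j-r+k}{k-h}.$$

*Proof.* Fix $F\subseteq J$ of size $r-k$. The rows $R\supseteq F$ and the columns $R\setminus F$ form a nonsingular diagonal submatrix of the stated order. It remains to show that these rows span the others.

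Let $R$ be a row and $i\in F\setminus R$. Choose $f$ in the span of $f_1,\dots,f_{r-k}$ with $f(i)=1$ and $f=0$ on $F\setminus\{i\}$. We have $f\wedge\Phi\wedge\omega=0$ for all $\omega$. Taking the coefficient indexed by $R\cup\{i\}$ expresses row $R$ as a combination of the rows $(R\cup\{i\})\setminus\{l\}$ with $l\in R\setminus F$.

The rows with $l\in I$ vanish on our columns. The others belong to our submatrix and contain more elements of $F$ than $R$ does. Induction finishes the proof. ∎

Apply Theorem 6 with $\Sigma_i=\{1,s\}$ and $T_i=\{1,t\}$. Condition (H) holds because $s>1$. Identify each shape with its set of non-singleton coordinates, and use the matrix $C$ above.

In the subset model, the classes containing both a row and a column are of three kinds.

1. There are $t-1$ classes consisting of the row $\{v\}$ and the column $\{v\}$, where $v<t$.
2. There are $n-t+1$ classes with rows of sizes $1,t$ and columns of sizes $1,s$. They contain the rows $[t-1]\cup\{v\}$, where $v\ge t$.
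3. There are $\binom{n-t+s}s-(n-t+1)$ classes consisting of a row of size $t$ and a column of size $s$. They correspond to the remaining $t$-sets containing $[t-s]$.

Tuples involving any other class contribute nothing. For a tuple $\mathbf c$ of the classes above, let $J$ and $I$ be its sets of coordinates of the second and third kinds. If $|I|>k$ or $|I|+|J|<r$, then $C_{\mathbf c}$ has no columns or no rows. Otherwise it is the matrix of Lemma 7. Summing over $\mathbf c$ gives the formula for $\mathcal K_{s,k}$.

In the interval model, tuples of classes correspond to points $v\in[n]^d$. Let $J=\{i:v_i\ge t\}$. If $|J|<r$ there are no rows. Otherwise, apart from zero columns, $C_{\mathbf c}$ is the matrix of Lemma 7 with $I=\varnothing$. The sum is $g(0)$. ∎

## 4. Bent copies: proof of Theorem 2

Put $q=t-1$, so that $n\ge2q-2\ge q\ge2$. In this section the grid has vertex set $V=\{0,\dots,n-1\}^d$. A *partition* always means a partition of $[d]$ into $r$ nonempty blocks.

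The *weight* $|v|$ is the number of nonzero coordinates of $v$. It is also the number of *down edges* at $v$, which join $v$ to the vertices $v-e_i$. The grid therefore has $\sum_v|v|$ edges. Note also that
$$B=|\{v:|v|<r\}|,\qquad W=\sum_v\min(|v|,r-1).$$

A coordinate of $v$ is *large* if its value is at least $q$, and *small* otherwise. Order each set $\{0,\dots,n-1\}^D$ by declaring $x\prec y$ if $x_i<y_i$ at the largest index $i$ where they differ.

### 4.1 The construction

Call $y\in\{0,\dots,n-1\}^D$ *low* if $y_{\min D}<q$ and all its other coordinates are zero. There are $q$ low points.

Call $v\in V$ *good* if there is a partition $D_1,\dots,D_r$ for which no restriction $v_{D_j}$ is low. Let $U$ be the set of the remaining, *bad*, vertices.

Equivalently, $v$ is good if it has $r$ disjoint *witnesses*. A witness is a singleton $\{i\}$ with $v_i\ge q$, or a pair $\{i',i\}$ with $i'<i$ and $v_i>0$. In particular, all vertices of weight less than $r$ are bad.

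**Lemma 8.** *We have $m\le|U|$ and $w\le W+\sum_{v\in U}(|v|-r+1)_+$. The first bound needs only induced copies.*

*Proof.* Suppose that $y\in\{0,\dots,n-1\}^D$ is not low and $y_i>0$. We claim that some $t$-vertex path begins $y,\ y-e_i$ and has all its other vertices before $y$. Let $i_0=\min D$.

- If $i\ne i_0$, continue from $y-e_i$ for $q-1$ steps parallel to $e_{i_0}$. There is room on one side, since $n\ge2q-2$.
- If $i=i_0$ and $y_i\ge q$, go straight down.
- Otherwise $y_{i'}>0$ for some $i'\ne i_0$. Take the steps $-e_{i_0}$ and $-e_{i'}$, and then $q-2$ steps parallel to $e_{i_0}$.

If we are free to choose $i$, one of the first two cases is available, and the path is then induced.

Now let $v$ be good, with a corresponding partition. Prescribe one down edge at $v$ in each block. The product of the paths just constructed is a copy of $P_t^r$ whose last vertex is $v$ and whose edges at $v$ are the prescribed ones. Infecting the good vertices in the order $\prec$ shows that $U$ percolates.

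For the edge process, start with all down edges at each bad vertex. At each good vertex, start with one down edge in each of the blocks $D_1,\dots,D_{r-1}$. Treat the vertices in the order $\prec$. At a good vertex, the copies above first infect the down edges in block $D_r$, and then all the remaining down edges. The initial set has the stated size. ∎

### 4.2 The lower bound for vertices

Let $L$ be the set of words $\kappa\in V$ such that every partition has a block on which $\kappa$ is constant with value less than $q$.

Given functions $\xi_i^0,\dots,\xi_i^{q-1}$ on $\{0,\dots,n-1\}$ for each $i\in[d]$, define
$$\pi_D^a(y)=\prod_{i\in D}\xi_i^a(y_i)\qquad(0\le a<q).$$
Superscripts here are indices.

**Lemma 9.** *Suppose that $\xi_i^0,\dots,\xi_i^{q-1}$ are linearly independent for each $i$. For every $D$ and every $t$-vertex path $\gamma$ in $P_n^D$, let $\nu_\gamma$ be a vector orthogonal to $\pi_D^0,\dots,\pi_D^{q-1}$. Then the vectors $\nu_{\gamma_1}\otimes\dots\otimes\nu_{\gamma_r}\in\mathbb R^V$, taken over all partitions and paths, span a space of dimension at most $n^d-|L|$.*

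*Proof.* Extend each list to a basis $\xi_i^0,\dots,\xi_i^{n-1}$. The functions $\bigotimes_i\xi_i^{\kappa_i}$ with $\kappa\in L$ are linearly independent. For any partition, each of them has a factor $\pi_{D_j}^a$ with $a<q$. So each is orthogonal to all the given vectors. ∎

Orient every edge $e$ upwards, from $e^-$ to $e^+$. Put $\partial e=e^+-e^-$, as a formal combination of vertices, and $\nabla f(e)=f(e^+)-f(e^-)$. Then $\langle\partial\mu,f\rangle=\langle\mu,\nabla f\rangle$.

Call a family $(\mu_\gamma)$ of edge vectors *admissible* if each $\mu_\gamma$ has support exactly $E(\gamma)$ and each $\partial\mu_\gamma$ has support exactly $V(\gamma)$.

Take $\xi_i^0=1$, and take all the values $\xi_i^a(x)$ with $1\le a<q$ to be algebraically independent reals. A $t$-vertex path $\gamma$ in $P_n^D$ has $q$ edges, so we can define $\mu_\gamma\in\mathbb R^{E(\gamma)}$ by
$$\langle\mu_\gamma,\eta\rangle=\det\big(\nabla\pi_D^1,\dots,\nabla\pi_D^{q-1},\eta\big)\qquad(\eta\in\mathbb R^{E(\gamma)}). \tag{2}$$

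This determinant is nonzero for every nonzero rational $\eta$. Indeed, indicators of vertices are product functions, and their gradients span $\mathbb R^{E(\gamma)}$. Some $q-1$ of these gradients extend $\eta$ to a basis. Hence (2) is a nonzero polynomial with rational coefficients in the values $\xi_i^a(x)$.

Taking $\eta$ to be a unit vector, or the gradient of the indicator of a vertex of $\gamma$, shows that the family (2) is admissible. Moreover, $\nu_\gamma=\partial\mu_\gamma$ is orthogonal to every $\pi_D^a$. Lemmas 4, 5(i), 8 and 9 now give
$$|L|\le m\le|U|. \tag{3}$$
Restricting to induced copies cannot decrease $m$, so (3) holds for induced copies too.

### 4.3 Counting

**General estimates.** The set $L$ contains the $q$ Hamming balls of radius $r-1$ centred at the constant words with values $0,\dots,q-1$. If $d\ge2r-1$, these balls are disjoint, so $|L|\ge qB$.

If $d<2r-1$, use only the words with $r-1$ large coordinates and a common small value elsewhere. There are $q\binom d{r-1}(n-q)^{r-1}$ of these, and $d$ is bounded. So in both cases, for $r\ge2$,
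$$|L|\ge qB-O\big((dn)^{r-2}\big). \tag{4}$$

To bound $U$, call coordinate $i$ of $v$ *strong* if it is large, or if $v_i>0$ and $i\ge2r$. The number of vertices with at most $r-2$ strong coordinates is at most $q^{2r-1}\sum_{j\le r-2}b_j$, and each has weight at most $3r-3$.

Now let $J$ be a set of $r-1$ strong coordinates of $v$. We claim that if $v_{[d]\setminus J}$ is not low, then $v$ is good. Choose a witness outside $J$, and use the large coordinates in $J$ as singleton witnesses. The other $l$ members of $J$ are at least $2r$. If $l>0$, then $r\ge2$, and at least
$$(2r-1)-2-(r-1-l)\ge l$$
elements of $[2r-1]$ are still unused. Pairing them with those $l$ members proves the claim.

Hence at most $qb_{r-1}$ bad vertices have $r-1$ or more strong coordinates. All of them have weight at most $r$, and at most $(q-1)b_{r-1}$ have weight exactly $r$. For $r\ge2$ we obtain
$$|U|\le qB+O\big((dn)^{r-2}\big),\qquad \sum_{v\in U}(|v|-r+1)_+\le(q-1)B+O\big((dn)^{r-2}\big). \tag{5}$$

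**The case $t=3$.** A vertex with at least $r$ large coordinates is good. So fix the positions and values of exactly $j<r$ large coordinates, and put $\ell=d-j$ and $\rho=r-j$. The other coordinates form a binary word of length $\ell$.

The vertex is good exactly when this word contains $\rho$ disjoint witness pairs. This happens exactly when it has at least $\rho$ ones and the positions $p_1<\dots<p_\rho$ of its last $\rho$ ones satisfy $p_i\ge2i$ for all $i$. Necessity follows by counting positions, and sufficiency by choosing partners greedily.

If $\ell<2\rho$, every word is bad. Suppose that $\ell\ge2\rho$ and the word has $s\ge\rho$ ones. By the criterion above, it is bad exactly when, in some prefix, the ones outnumber the zeros by at least $2(s-\rho)+1$. The final excess $2s-\ell$ is below this level. The reflection principle therefore gives $\binom{\ell}{2\rho-1-s}$ bad words.

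In both cases, the number of bad words with $s\ge\rho$ ones is
$$\min\left\{\binom\ell s,\binom\ell{2\rho-1-s}\right\}.$$
So $U$ has exactly $u_h$ vertices of weight $h$ for $r\le h\le2r-1$, and none of larger weight. If $d\ge2r-1$, the minimum is always the second term, and $u_h=b_{2r-1-h}$.

The total number of bad binary words is $2^\ell$ if $\ell<2\rho$, and $2\sum_{s<\rho}\binom\ell s$ otherwise. This is also the number of words with fewer than $\rho$ ones or fewer than $\rho$ zeros. Those words give points of the two Hamming balls in $L$. Thus $|U|\le|L|$, and equality holds in (3).

**The case $d=r+1$.** Every partition has $r-1$ singleton blocks. So every word with at most $r-2$ large coordinates belongs to both $U$ and $L$.

A word with exactly $r-1$ large coordinates is bad exactly when its other two coordinates form a low pair. It belongs to $L$ if those two coordinates are equal. Each condition allows $q$ pairs. Words with at least $r$ large coordinates are good. Again $|U|\le|L|$, so equality holds in (3), with the value stated in (c).

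Together with (3)–(5) and Lemma 8, these counts prove all the claims about $m$ in Theorem 2, and all the upper bounds on $w$.

### 4.4 The lower bound for edges

Let $(\mu_\gamma)$ be any admissible family. Choose reals $\theta_1,\dots,\theta_d$ algebraically independent over the field generated by its coefficients. Put
$$\lambda_i(z)=\frac{\theta_i}{\theta_i-z},\qquad \partial_ze=\lambda_i(z)\,\partial e\quad\text{for an edge $e$ in direction $i$}.$$
Thus $\partial_0=\partial$. For nonempty $R\subseteq[d]$, partial fractions give
$$\prod_{i\in R}\lambda_i(z)=\sum_{i\in R}\lambda_i(z)\prod_{i'\in R\setminus\{i\}}\lambda_{i'}(\theta_i). \tag{6}$$

Consider a partition $D_1,\dots,D_r$ and a corresponding copy $H=\gamma_1\square\cdots\square\gamma_r$. Write $\mu_j=\mu_{\gamma_j}$, and let $\mu_{j,i}$ be its part in direction $i$. Define
$$\omega_H=\sum_{j=1}^r\ \sum_{i\in D_j}\ \mu_{j,i}\otimes\bigotimes_{l\ne j}\partial_{\theta_i}\mu_l .$$
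Here an edge of one path, tensored with vertices of the other paths, is an edge of $H$. No pole occurs, because $i\notin D_l$.

The coefficient of $\partial_{\theta_i}\mu_l$ at a vertex $y$ of $\gamma_l$ is a rational function of $\theta_1,\dots,\theta_d$. At $\theta_i=0$ it equals $(\partial\mu_l)(y)\ne0$, so it is nonzero by algebraic independence. Hence $\omega_H$ has support exactly $E(H)$. Expanding by directions and applying (6) gives
$$\partial_z\omega_H=\partial_z\mu_1\otimes\dots\otimes\partial_z\mu_r. \tag{7}$$

Let $\mathcal R$ be the span of the vectors $\omega_H$ over all partitions and paths. By Lemma 4,
$$w\ge\sum_v|v|-\dim\mathcal R. \tag{8}$$

Say that an edge vector *stops at $v$* if it vanishes on every edge whose upper end comes after $v$. For a subspace $\mathcal X\subseteq\mathcal R$, let $\mathcal X_v$ consist of the restrictions, to the down edges at $v$, of the vectors in $\mathcal X$ that stop at $v$. Filtering by the order $\prec$ gives
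$$\dim\mathcal X=\sum_v\dim\mathcal X_v.$$

Suppose that $\omega\in\mathcal R$ stops at $v$ and has value $c_i$ on the down edge at $v$ in direction $i$. Then $\partial_z\omega$ vanishes at all vertices after $v$, and
$$(\partial_z\omega)(v)=\sum_{i:\,v_i>0}c_i\lambda_i(z)=\frac{p(z)}{\prod_{i:\,v_i>0}(\theta_i-z)} \tag{9}$$
for a polynomial $p$. The linear map $(c_i)\mapsto p$ is injective, since the poles are distinct. By (7), the function (9) is $O(z^{-r})$ as $z\to\infty$. Therefore
$$\deg p\le|v|-r,\qquad \dim\mathcal R_v\le(|v|-r+1)_+. \tag{10}$$

**Proof of (a).** Use the family (2), and let $\mathcal X=\mathcal R\cap\ker\partial$. For vectors in $\mathcal X$ we also have $p(0)=0$, so $\dim\mathcal X_v\le(|v|-r)_+$. By (7) and Lemma 9, $\dim\partial\mathcal R\le n^d-|L|$. Now (8) gives
$$w\ \ge\ \sum_v\min(|v|,r)-n^d+|L|\ =\ W+|L|-B.$$
Combine this with (4), or with $|L|\ge qB$ when $d\ge2r-1$. This completes (a).

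For (b) and (c), it suffices to find an admissible family with $\mathcal R_v=0$ for every bad $v$. Indeed, (8) and (10) then match the upper bound of Lemma 8. We use the following observation.

> **(∗)** Suppose that $z\notin\{\theta_1,\dots,\theta_d\}$ and $\dim\partial_z\mathcal R\le n^d-|U|$. Then $p(z)=0$ in (9) whenever $v$ is bad.

To prove it, take the copy $H$ built in Lemma 8 for a good vertex. That vertex is a product of endpoints of the paths, so by (7) it is the last vertex in the support of $\partial_z\omega_H$. Vectors with distinct last support vertices are linearly independent. The good vertices thus account for the whole dimension of $\partial_z\mathcal R$. Hence no vector of this space has a bad last support vertex, which proves (∗).

**Proof of (b).** Here each path $\gamma$ has two edges $e,e'$, with directions $i,i'\in[d]$. Set
$$\mu_\gamma=\frac1i\,e-\frac1{i'}\,e'.$$
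At the middle vertex, the coefficient of $\partial\mu_\gamma$ is $\pm1/i\pm1/i'$ if $i\ne i'$, and $\pm2/i$ if $i=i'$. So this family is admissible.

Fix a real $z\notin\{\theta_1,\dots,\theta_d\}$. For $\varepsilon\ne0$, take $\xi_i^0=1$ and $\xi_i^1(x)=\exp\big(\varepsilon\, i\,x/\lambda_i(z)\big)$, where $i$ is the coordinate index. The vectors
$$\nu_\gamma^\varepsilon=\frac{\varepsilon\,\partial e}{\nabla\pi_D^1(e)}-\frac{\varepsilon\,\partial e'}{\nabla\pi_D^1(e')}$$
satisfy the hypotheses of Lemma 9, and they tend to $\partial_z\mu_\gamma$ as $\varepsilon\to0$. Rank cannot increase in a limit, so (7) gives
$$\dim\partial_z\mathcal R\le n^d-|L|=n^d-|U|.$$
By (∗), at a bad vertex $v$ the polynomial $p$ vanishes at all but finitely many reals. Hence $\mathcal R_v=0$.

**Proof of (c).** Use the family (2). Since $|L|=|U|$, observation (∗) applies with $z=0$. Let $v$ be bad, and let $\omega\in\mathcal R$ stop at $v$.

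If $v$ has exactly $r-1$ large coordinates, then $|v|\le r$. By (10), $p$ is constant, and by (∗) it is zero.

Otherwise $v$ has at most $r-2$ large coordinates. For each large coordinate $i$, let $f_i$ be the indicator of $v_i$. For each small coordinate $i$, choose $f_i$ in the span of $\xi_i^0,\dots,\xi_i^{q-1}$ that agrees with the indicator of $v_i$ on $\{0,\dots,q-1\}$. This is possible by algebraic independence.

The function $f=\bigotimes_if_i$ equals $1$ at $v$ and vanishes before $v$. Every partition has a singleton block $\{i\}$ with $v_i$ small. On that block, $\partial_z\mu_\gamma=\lambda_i(z)\,\partial\mu_\gamma$ is orthogonal to $f_i$. By (7), $f$ is orthogonal to $\partial_z\mathcal R$. Since $\partial_z\omega$ vanishes after $v$,
$$(\partial_z\omega)(v)=\langle f,\partial_z\omega\rangle=0$$
for every $z\notin\{\theta_1,\dots,\theta_d\}$. Again $p=0$.

So $\mathcal R_v=0$ for all bad $v$, and Theorem 2 is proved. ∎
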